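\documentclass{article}
\usepackage[hmargin=30mm,vmargin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\FF}{\mathbb F}\newcommand{\AAA}{\mathbb A}
\newcommand{\OO}{\mathcal O}\newcommand{\SSS}{\mathcal S}\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}\newcommand{\M}{\mathcal M}\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}\newcommand{\PP}{\mathcal P}\newcommand{\ee}{\mathbf e}
\newcommand{\ii}{\mathbf i}\newcommand{\oo}{\mathfrak o}\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}\newcommand{\qq}{\mathfrak q}\newcommand{\pp}{\mathfrak P}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Nm}{Nm}
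\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\rec}{rec}\DeclareMathOperator{\Aut}{Aut}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[Thm]{Remark}

\begin{document}
\title{Central values of $L$-functions of cubic twists over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a number field and $D\in F^\times$. We study the algebraic part $S_D$ of the central $L$-value of the elliptic curve $x^3+y^3=D$ over $F$. When nonzero, it is conjecturally the order of the Tate--Shafarevich group. Rosu proved that $S_D$ is an integer square up to an even power of $3$ when $F=\QQ$ and $D$ is a product of primes $\equiv1\bmod 3$. We prove this for every number field and every $D$. The square root is a period of a theta function of weight $1/2$, which is a finite sum of CM values when $F$ is totally real.
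\end{abstract}

\section{Introduction}

Let $F$ be a number field and $D\in F^\times$. Whether $D$ is a sum of two cubes in $F$ is a question about the elliptic curve $x^3+y^3=D$. We use the model and differential
\[
E_D:\ Y^2=X^3-27D^2/4,\qquad \eta=dX/2Y .
\]
Let $F$ have degree $n$, discriminant $d_F$ and $s$ complex places, and put $\Omega=\Gamma(1/3)^3/(2\pi\sqrt3)$. The product of the archimedean periods of $\eta$ is $3^{s/2}\Omega^n|\Nm D|^{-1/3}$. At a finite place $v$, with Tamagawa number $c_v$ and N\'eron differential $\eta_v$, put $C_v=c_v|\eta/\eta_v|_v|D|_v^{1/3}$. Our object is the invariant
\[
S_D=\frac{|d_F|^{1/2}N_D^2\,L(E_D/F,1)}{3^{s/2}\Omega^n\prod_vC_v},\qquad N_D=\#E_D(F)_{\rm tors}.
\]
If $L(E_D/F,1)\ne0$, the Birch and Swinnerton-Dyer (BSD) conjecture predicts that $S_D=\#\Sha(E_D/F)$. By Cassels \cite{C}, $S_D$ should therefore be a square.

For $F=\QQ$, Rodriguez-Villegas and Zagier \cite{RVZ} wrote $S_p$ as the square of a trace of CM values for primes $p\equiv1\bmod9$. Rosu \cite{Ro} found such a formula for all products $D$ of primes $\equiv1\bmod 3$, and deduced that $S_D$ is then an integer square up to an even power of $3$. She later treated certain sextic twists over $K=\QQ(\sqrt{-3})$ \cite{Ro2}. Extending work of Rubin, Burungale and Flach \cite{BF} have since proved the rank zero BSD formula for CM elliptic curves whose torsion points generate an abelian extension of the CM field. This shows that $S_D$ is an integer square for all $D$ when $F=\QQ$, but it requires $FK/K$ to be abelian.

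For general $F$, the rationality of $S_D$ is a case of Deligne's conjecture for Hecke characters \cite{Bl,KS,Kuf}, and the central value is known to be a multiple of the squared absolute value of a theta integral \cite{Y,RVY}. Neither fact determines $S_D$ modulo squares. Our main theorem has no hypothesis on $F$ or $D$.

\begin{Thm}\label{main}
For every number field $F$ and every $D\in F^\times$, the number $S_D$ is an integer square up to an even power of $3$. That is, it is the square of an element of $\ZZ[1/3]$.
\end{Thm}

In particular, if $S_D\neq0$ and $\Sha(E_D/F)$ is finite, then $S_D/\#\Sha(E_D/F)$ is a rational square. We do not prove that the even exponent of $3$ in $S_D$ is non-negative.

Theorem \ref{main} comes with a formula for the square root. Let $T$ be the norm one torus of $F\otimes K$ over $F$. To an element $\alpha\in F^\times$, positive at the real places, we attach in Sections \ref{back} and \ref{period}:
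\begin{itemize}
\item a space $\V$ of theta functions on abelian varieties isogenous to $E_1^n$, defined over $\QQ$;
\item a linear form $\PP$ on $\V$, given by integration over $T(F)\backslash T(\AAA_F)$;
\item a Hermitian form $Z$ on $\V$, which is a product of local integrals.
\end{itemize}
For totally real $F$, the period $\PP(\vartheta)$ is a sum of CM values of a Hilbert theta function of weight $1/2$ over a class group.

\begin{Thm}\label{formula}
The form $\PP$ is defined over $\QQ$, and for all $\vartheta\in\V$ we have
\begin{equation}\label{SD}
S_D\cdot Z(\vartheta)\prod_vC_v=\bigl|3^nN_D\PP(\vartheta)\bigr|^2 .
\end{equation}
If $S_D\ne0$, then $\alpha$ can be chosen so that $\PP\neq0$, and $Z(\vartheta)\prod_vC_v$ is a rational square for every rational $\vartheta$.
\end{Thm}

We now outline the proofs. The identity \eqref{SD} is the Rallis inner product formula for $U(1)$, which takes the place of the factorization lemma used in \cite{Ro}. To prove that $\PP$ is rational we pull back a class in equivariant coherent cohomology along the zero section. This idea is borrowed from Kings and Sprang \cite{KS}, who use it for Eisenstein classes.

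The main work is to find the valuation of $Z(\vartheta)$ at each prime $\ell$, although at inert places the test vectors are not explicit. For $\ell\ne3$ we reduce to elliptic curves by decomposing a finite Weil representation in its defining characteristic. For $\ell=3$ we compute the action of inertia on the Tate cohomology of an automorphism of order $3$. The Tamagawa numbers appear as signs in this action.

\section{Background}\label{back}

Put $\delta=i\sqrt3$, $\omega=(-1+\delta)/2$ and $\OO=\ZZ[\omega]$. Let $M=F\otimes K$, so that $T=\{t\in M:t\bar t=1\}$. If $K\subset F$, then $M=F\times F$. A finite place $v$ of $F$ has valuation ring $\OO_v$, uniformizer $\varpi$ and residue field $k_v$ of order $q=p^f$. The words split and inert refer to $M/F$. We write $T_v\supset T_v^0\supset T_v^+$ for $T(F_v)$, its maximal compact subgroup and its maximal pro-$p$ subgroup.

\subsection{The $L$-function and the cubic character}

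The curve $E=E_1$ over $\QQ$ has minimal discriminant $-3^9$, N\'eron differential $\eta$ and period lattice $\Omega\OO$, and $E[3]\subset E(K)$. Let $\psi_E$ be its Hecke character, and let $\rec$ send uniformizers to Frobenius elements. The $L$-function of $E_D/F$ is that of the Hecke character of $M$
\[
\psi=(\psi_E\circ\Nm_{M/K})\chi_D,\qquad \chi_D(x)=D^{1/3}/\rec(x)(D^{1/3}).
\]
We have $\psi_\infty=\Nm_{M/K}^{-1}$. On finite ideles $\psi$ takes values in $K$, and $\psi(\bar x)=\overline{\psi(x)}$. Away from $3$ its values are $\equiv1\bmod\delta$, since $E_D[\delta]$ is rational over $M$. As $\chi_D$ is trivial on $\AAA_F^\times$, it defines a character $\tilde\chi_D(x/\bar x)=\chi_D(x)$ of $T(\AAA_F)$.

We call a place $v\nmid3$ \emph{bad} if $v(D)\equiv j_v\bmod3$ with $j_v\in\{1,2\}$. By Tate's algorithm,
\begin{equation}\label{tam}
C_v=3q^{-j_v/3}\ \text{ for bad split }v,\qquad C_v=q^{-j_v/3}\ \text{ for bad inert }v,
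\end{equation}
and $C_v=1$ at the other places $v\nmid 3$.

\subsection{The Weil representation}

Let $(W,h)$ be a Hermitian space over $K$, with $h$ linear in the first variable. Put $[w,w']=(h(w,w')-h(w',w))/\delta$. Let $\ee$ be the character of $\AAA/\QQ$ with $\ee_\infty(x)=e^{2\pi ix}$. Let $\SSS=\SSS_\infty\otimes\SSS_f$ be the smooth irreducible unitary Heisenberg representation of $W_\AAA$, with
\[
\rho(w)\rho(w')=\ee(\tfrac12[w,w'])\rho(w+w').
\]
Let $\Theta$ be its $W$-invariant functional, scaled so that $\|\phi\|^2$ is the mean of $|\Theta(\rho(w)\phi)|^2$ over $W\backslash W_\AAA$.

An $\OO$-lattice $\Lambda$ is \emph{integral} if it lies in its dual $\Lambda^\vee$ for $[\,,]$. Then $\SSS^\Lambda\subset\SSS_f$ denotes the space on which $\rho(\lambda)=(-1)^{h(\lambda,\lambda)}$ for $\lambda\in\Lambda$. The operators $\rho(w)$, with $w$ running over representatives of $\Lambda^\vee/\Lambda$, are a basis of its endomorphisms. We use the same notation locally.

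Now take $W=M$ with $h(x,y)=\Tr_{M/K}(\alpha x\bar y)$. The character $\psi$ determines a unitary Weil representation $r=r_D$ of $T(\AAA_F)$ on $\SSS$. We need the following facts \cite{Ku,MS,HKS,Y}.
\begin{enumerate}
\item[(W1)] We have $r(t)\rho(w)r(t)^{-1}=\rho(tw)$, and $T(F)$ fixes $\Theta$. At a real place $T_v$ fixes the Gaussian.
\item[(W2)] For finite $v$ there is a sign $\lambda_v$ such that, for $t\neq1$ and the self-dual measure,
\[
r(t)=\lambda_v\psi_v(1-\bar t)^{-1}\int_{M_v}\rho(tx)\rho(-x)\,dx .
\]
\item[(W3)] If $v$ is split and $\pp\mid v$, identify $T_v=M_\pp^\times=F_v^\times$. Then $\SSS_v$ is the Schwartz space of $F_v$, the group $M_\pp$ acts by translations, and $r(t)\phi(x)=\psi_\pp(t)\phi(x/t)$.
\item[(W4)] If $v$ is not split, there is a nonzero $T_v$-fixed vector for exactly one class of $\alpha$ modulo local norms. These classes come from a global element if and only if the root number of $\psi$ is $1$.
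\end{enumerate}
From (W2) we get $r_{DD'}=r_D\otimes\tilde\chi_{D'}$. For arbitrary $W$, a diagonalization and the case $F=\QQ$, $D=1$ define a representation $r_1$ of the finite norm one ideles of $K$. The integral in (W2) is multiplicative in orthogonal sums. So $r_1$ is independent of the diagonalization, and agrees with the earlier $r_1$ when $W=M$.

\begin{Lem}\label{tame}
Let $v$ be finite and unramified in $M$, and let $\Lambda\subset M_v$ be an $\OO_{M_v}$-lattice.
\begin{enumerate}[(i)]
\item If $\Lambda^\vee=\Lambda$ and $\psi_v$ is unramified, then $T_v^0$ fixes $\SSS^\Lambda$ pointwise.
\item If $\Lambda^\vee=\varpi^{-1}\Lambda$ and $\psi_v$ is tame, then $T_v^0$ acts on $\SSS^\Lambda$ through $T(k_v)$. Put $\tau(x/\bar x)=\psi_v(x)$ for units $x$. The action is the regular representation plus $\tau$ if $v$ is split, and minus $\tau$ if $v$ is inert.
\item In the inert case of (ii), the operators $r(t)$ for $1\ne t\in T(k_v)$, written in the basis $\rho(w)$, are linearly independent modulo any prime not above $p$.
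\end{enumerate}
\end{Lem}

\begin{proof}
The split case follows from (W3). After rescaling $x$, the space in (i) is spanned by $1_{\OO_v}$, and the space in (ii) consists of the functions on $\OO_v/\varpi$.

Let $v$ be inert and $t\notin T_v^+$, so that $1-t$ is a unit. Only $x\in\Lambda^\vee$ contribute to the action of (W2) on $\SSS^\Lambda$, and the trace is $\lambda_v\psi_v(1-t)=\pm\tau(t)$ with a constant sign. This gives (i). For $u\in T_v^+$ and $x\in\Lambda^\vee$ we have $\rho(ux)=\rho(x)$ on $\SSS^\Lambda$: when $p=2$, the equality $h(ux,ux)=h(x,x)$ shows that $\lambda=ux-x$ satisfies $h(\lambda,\lambda)\equiv[x,\lambda]\bmod2$. Hence $r(tu)=r(t)$. In (ii) the dimension is $q$ and multiplicities are integers, so the sign is $-1$.

Up to a $p$-unit independent of $w$, the coefficient of $\rho(w)$ in $r(t)$ is $\ee(-\frac12[w/(1-t),w])$. For $t\neq t'$ in $T(k_v)$, the element $(1-t)^{-1}-(1-t')^{-1}$ is a unit of trace zero. So the ratio of the two coefficients is a nontrivial additive character of the norm of $w$, which runs over $k_v$. Independence of characters gives (iii).
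\end{proof}

\subsection{Algebraic theta functions}

Let $W$ have signature $(n-s,s)$, as $M$ does, and let $\Lambda$ be integral. The abelian scheme $A_\Lambda=E\otimes_\OO\Lambda$ over $\OO[1/3]$ has complex points $W_\RR/\Lambda$. Write $h(w,w)=\sum m_i|l_i(w)|^2$ with integers $m_i$ and linear forms $l_i:\Lambda\to\OO$. Put $\LL=\bigotimes l_i^*\OO_E(0)^{m_i}$, rigidified at $0$. Its Appell--Humbert character is $(-1)^{h(\lambda,\lambda)}$, so it depends only on $h$.

The cohomology of $\LL$ is a projective module $H_\Lambda$ in degree $s$ \cite[\S16]{Mu}. The smooth sections of $\LL$ are the functions $\Theta(\rho(z)\phi)$ for $\phi\in\SSS_\infty\otimes\SSS^\Lambda$. The harmonic forms \cite[Ch.~3]{BL} are
\[
\Theta(\rho(z)\,\varphi\otimes\vartheta)\,d\bar z^-_1\wedge\dots\wedge d\bar z^-_s,\qquad\vartheta\in\SSS^\Lambda .
\]
Here the $z_i^-$ are orthonormal coordinates on a maximal negative subspace, and $\varphi$ is the corresponding Gaussian of norm one. This identifies $\V=\varinjlim H_\Lambda\otimes\CC$ with $\SSS_f$. The identification is unique up to a scalar of modulus one, because $U(W_\RR)$ acts on the one-dimensional archimedean cohomology by a character, which is necessarily unitary. We give $\V$ the inner product of $\SSS_f$ divided by $\Omega_0^n$, where $\Omega_0=2\pi/(3^{5/2}\Omega)$. Orthogonal sums correspond to tensor products.

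Suppose $W=U\otimes K$ for a quadratic space $U$ over $\QQ$. For $W=M$ we take $U=F$ with the form $\Tr(\alpha xy)$. The varieties $E\otimes_\ZZ L$, for $L\subset U$, make $\V$ a space defined over $\QQ$. The operator $\rho(w)$ is the canonical lift of translation by $w$ in the rational Tate module $W_f$ \cite[\S4]{Mu2}. Hence, using (W2), we have for $\sigma\in\Aut(\CC)$
\begin{equation}\label{gal}
\sigma\rho(w)\sigma^{-1}=\rho(\sigma w),\qquad \sigma r(t)\sigma^{-1}=r(t^{\pm1}),
\end{equation}
with the plus sign exactly when $\sigma$ fixes $K$. Complex conjugation $c$ acts on $W_f$ by $w\mapsto\bar w$. If $\sigma$ fixes $K$, it acts by a scalar $u\in\widehat\OO^\times$ with $u\equiv1\bmod3$, and $\sigma=\rec(u)^{-1}$ on $K^{\rm ab}$.

We put $B(x,y)=\langle x,cy\rangle$. This is a symmetric bilinear form, and it is a product of local forms. The adjoint of $\rho(w)$ for $B$ is $\rho(-\bar w)$, and $r(t)$ is symmetric.

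\section{$L(E_D/F,1)$ and theta periods}\label{period}

In this section we prove the first sentence of Theorem \ref{formula}.

\subsection{Measures and archimedean vectors}

Let $dt_v$ be the measure on $T_v$ given by the form $dt/(\delta t)$. Here $\vol(\OO_v)=1$, and we use Lebesgue measure on $\RR$ and twice Lebesgue measure on $\CC$. Fix a compact open subgroup $\U=\prod\U_v$ of $T(\AAA_{F,f})$. We define $Z=\bigotimes_{v<\infty}z_v$ on $\V$ by
\[
z_v(\phi)=\frac1{L_v(E_D,1)\vol(\U_v)^2}\int_{T_v}\langle r(t)\phi,\phi\rangle\,dt_v .
\]
If $v\nmid3$ and $\U_v=T_v^0$, then $z_v(\phi)=\|\phi\|^2$ for the vector of Lemma \ref{tame}(i).

Put $\kappa=2\pi/\sqrt3=9\Omega\Omega_0$. At a real place $\vol(T_v)=\kappa$, and we let $\phi_v$ be the Gaussian $\varphi_v$. At a complex place we choose coordinates with $h=z_1\bar z_2'+z_2\bar z_1'$ and $T_v=\{(t,\bar t^{-1})\}$. In the model (W3),
\[
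r(t)\phi(x)=t^{-1}\phi(x/t),\qquad\bar\partial\phi=\partial_{\bar x}\phi\,d\bar z_1+\kappa x\phi\,d\bar z_2,
\]
and $\varphi_v$ is a multiple of $e^{-\kappa|x|^2}$. Put $\xi_v=\varphi_v\,(d\bar z_1-d\bar z_2)/\sqrt2$ and $\phi_v=-\sqrt2\,\bar x\varphi_v$. Both are fixed by the unit circle. For $u\in\RR$ a direct computation gives
\begin{equation}\label{arch}
\frac d{du}(e^u\cdot\xi_v)=\bar\partial\,r(e^u)\phi_v,\qquad\langle r(e^u)\phi_v,\phi_v\rangle=\kappa^{-1}\cosh^{-2}u .
\end{equation}
Integration over the unit circle turns $dt_v$ into $\frac{4\pi}3du$.

\subsection{The formula for $S_D$}

Let $\phi_\infty=\bigotimes_{v\mid\infty}\phi_v$. Giving $\U$ volume one, we define
\[
\PP(\vartheta)=\delta^{-s}\int_{T(F)\backslash(\RR^s\times T(\AAA_{F,f}))}\Theta\bigl(r(e^u)\phi_\infty\otimes r(t)\vartheta\bigr)\,du\,dt .
\]
If $M=F\times F$, this is Tate's zeta integral, defined by analytic continuation.

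When $M$ is a field we use the Rallis inner product formula for $U(1)$ \cite{Y}. For the Tamagawa measure, it says that $|\int\Theta(r(t)\phi)\,dt|^2$ equals the integral of $\langle r(t)\phi,\phi\rangle$ over $T(\AAA_F)$, with the Euler products replaced by $L$-values. When $M=F\times F$, the corresponding statement is the Euler factorization of Tate's integral. With our measures, both read
\[
\kappa^{2(n-2s)}\Bigl(\frac{4\pi}3\Bigr)^{2s}3^s|\PP(\vartheta)|^2=|d_F|^{1/2}L(E_D/F,1)\,\Omega_0^nZ(\vartheta)\,\kappa^{n-2s}\Bigl(\frac{8\pi}{3\kappa}\Bigr)^s,
\]
where the last two factors are the archimedean integrals. This simplifies to
\[
|d_F|^{1/2}L(E_D/F,1)Z(\vartheta)=3^{s/2}(9\Omega)^n|\PP(\vartheta)|^2,
\]
which is \eqref{SD}.

\begin{rmk}\label{two}
Take $F=\QQ$, $D=\alpha=2$ and $\U$ maximal. The $\U$-fixed section of $\OO_E(2\cdot0)$ is the function $X$. It gives a vector $\vartheta$ which is primitive at $2$, with $\vartheta(0)=1$, $\PP(\vartheta)=1/6$ and $Z(\vartheta)=\|\vartheta\|^2/3$. The classical value $L(E_2,1)=2^{-4/3}\Omega$ gives $\|\vartheta\|^2=3\cdot2^{-2/3}$. As a check on the constants, Poisson summation gives $(\Omega_0\|\vartheta\|^2)^{-1}=2\sum_{\lambda\in\OO}e^{-\kappa|\lambda|^2}$, and both sides are $2.319\ldots$.
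\end{rmk}

\subsection{Rationality of the period}\label{rat}

Let $\U'\subset\U$ be an open subgroup fixing $\vartheta$, such that $\Gamma=T(F)\cap\U'$ is torsion free. Then $\PP(\vartheta)$ is a finite sum
\begin{equation}\label{sum}
\PP(\vartheta)=\frac{\delta^{-s}}{[\U:\U']}\sum_{t\in T(F)\backslash T(\AAA_{F,f})/\U'}I(r(t)\vartheta),\qquad
I(\vartheta)=\int_{\Gamma\backslash\RR^s}\Theta(r(e^u)\phi_\infty\otimes\vartheta)\,du .
\end{equation}
Choose an $\OO_M$-lattice $\Lambda$ with $\vartheta\in\SSS^\Lambda$, and put $A=A_\Lambda$. By (W1) and \eqref{arch}, the geometric action of $T(F)$ on $\V$ is $r$. Since $\LL$ has cohomology in one degree, $\vartheta$ is a class in $H^s_\Gamma(A,\LL)=H^s(A,\LL)^\Gamma$.

Over $\CC$, equivariant cohomology is computed by the $\Gamma$-invariant forms on $\RR^s\times A$, with differential $d_u+\bar\partial$. By \eqref{arch}, the product over the complex places of the forms $e^{u_v}\cdot\xi_v+r(e^{u_v})\phi_v\,du_v$ is closed. Tensoring with the real Gaussians and $\vartheta$, and applying $\Theta\circ\rho(z)$, we get a form $\Xi$ which represents $\vartheta$.

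\emph{Suppose $M$ is a field.} Then $\Gamma$ is a lattice in $\RR^s$. Restricting $\Xi$ to the zero section shows that $I(\vartheta)$ is the value of $0^*\vartheta\in H^s(\Gamma,\CC)$ on a fundamental class of $\Gamma$.

\emph{Suppose $M=F\times F$.} Then $\Gamma$ is a lattice in the hyperplane $u_0:=\sum u_v=0$. Moreover $A=A_1\times A_2$, and $\LL$ is the pull-back of a Poincar\'e bundle by an isogeny. So its derived direct image on $A_i$ is a sheaf in degree $s$, supported on a finite subgroup $G_i$. Over $\CC$ the stalks of $\vartheta$ are its values in the model (W3) for the $i$th factor.

For $i=1,2$ fix a finite place $\pp_i$ of the $i$th factor. Call $\vartheta$ \emph{smoothed} if it vanishes at $x=0$ in the models at both $\pp_i$. The operator $1-\psi_{\pp_i}(\varpi)^{-1}r(\varpi)$ produces this vanishing and multiplies $\PP$ by $1-\psi_{\pp_i}(\varpi)^{-1}\in K^\times$. So it is enough to treat smoothed $\vartheta$.

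Remove from $A_i$ the points of $G_i$ with nonzero $\pp_i$-component, and let $Y_i\subset A$ be the preimage of what remains. Then $\LL|_{Y_i}$ has cohomology only in degree $s$, and $\vartheta|_{Y_i}=0$. By Mayer--Vietoris, $\vartheta|_{Y_1\cup Y_2}$ comes from a unique class $\vartheta'\in H^{s-1}_\Gamma(Y_1\cap Y_2,\LL)$. This holds both algebraically and analytically. The theta series $\Xi$ decays rapidly, locally uniformly, on $Y_1$ as $u_0\to-\infty$ and on $Y_2$ as $u_0\to+\infty$. Its integrals over the two half-lines therefore give primitives of $\Xi|_{u_0=0}$ on $Y_1$ and $Y_2$, and its integral over the whole line represents $\pm\vartheta'$. Thus $I(\vartheta)$ is the value of $0^*\vartheta'$ on a fundamental class of $\Gamma$.

Both constructions are algebraic, so $I(\sigma\vartheta)=\sigma I(\vartheta)$ when $\sigma$ fixes $K$. Complex conjugation inverts $\Gamma$, and in the second case it also exchanges $Y_1$ and $Y_2$. In both cases $I(c\vartheta)=(-1)^s\overline{I(\vartheta)}$. By \eqref{gal} and \eqref{sum}, $\PP$ is defined over $\QQ$.

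\section{$S_D$ as a square}

We now assume $L(E_D/F,1)\ne0$. Fix a prime $\ell$ and a valuation $\ord$ of $\overline\QQ\subset\CC$ with $\ord\ell=1$. Let $\oo$ be its valuation ring and $\mm$ its maximal ideal. We will see in Section \ref{norms} that $B$ is defined over $\overline\QQ$. From now on $Z$ and $z_v$ denote the quadratic forms obtained by using $B$ in place of the inner product. On real vectors nothing changes.

If $v\nmid\ell$, the operators $\rho(w)$ span a full matrix algebra over $\oo$ at each level. So the $\oo$-lattices they preserve are all homothetic, and we let $\M_v\subset\SSS_v$ be the self-dual one. By (W2) it is stable under $T_v$.

Put $R=\QQ(E[3^\infty])\cap\RR$. The extension $K(E[3^\infty])/K$ is abelian, pro-$3$ and unramified outside $3$, hence totally ramified at $3$. Thus $\ord R^\times=\ZZ$ for $\ell\ne3$, and $\ord R^\times\subset\ZZ[1/3]$ for $\ell=3$. The group $\Aut(\CC/R)$ acts on $W\otimes\QQ_3$ through $\{1,c\}$.

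\subsection{The test vectors}

Let $L$ be a lattice in a quadratic space over $\QQ_3$, with dual $L^\vee$. We write $\phi_L$ for a nonzero vector fixed by the self-dual $\ZZ_3$-lattice $L+\delta L^\vee$. If $L$ has diagonal form $\langle3^{k_1}u_1,\dots,3^{k_d}u_d\rangle$ with units $u_i$, put
\[
\mu(L)=\sum_i\lfloor k_i/2\rfloor+\#\{i:k_i\text{ odd},\ u_i\equiv1\bmod3\}\pmod 2 .
\]
This depends only on $\sum k_i$ and on the Witt class over $\FF_3$ of the form $\langle u_i:k_i\text{ odd}\rangle$, which is an invariant of the quadratic space. For $L'\subset L$ it follows that
\begin{equation}\label{mu}
\mu(L')=\mu(L)+\log_3[L:L'] .
\end{equation}
The next proposition is proved in the Appendix.

\begin{Prop}\label{three}
Let $v\mid3$. For $\alpha$ in a non-empty open subset of $F_v^\times$, there are a lattice $L_v\subset F_v$, an open subgroup $\U_v\subset T_v^0$ and a $\U_v$-fixed vector $\phi_v$ with $z_v(\phi_v)\neq0$. The vector $\phi_v$ is obtained from $\phi_{L_v}$ by an operator defined over $R$, and the following hold.
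\begin{enumerate}[(i)]
\item If $\ell=3$, then $\ord\bigl(C_vz_v(\phi_v)/B(\phi_{L_v},\phi_{L_v})\bigr)\equiv\mu(L_v)\bmod2\ZZ[1/3]$.
\item If $\ell\ne3$ and $\phi_v$ is rescaled to be primitive in $\M_v$, then $C_vz_v(\phi_v)$ is a unit when $c_v\neq4$, and $4$ times a unit when $c_v=4$.
\item If $c_v=4$, then $v$ is split, $\U_v=T_v^0$, $\psi_\pp\equiv1\bmod2$, and $\phi_v$ is a multiple of $\psi_\pp1_{\OO_v^\times}$.
\end{enumerate}
\end{Prop}

Let $\mathfrak d$ be the different of $F$. Every ray class contains infinitely many primes. So we can choose $\alpha$, positive at the real places and as in Proposition \ref{three} above $3$, such that the part of $\alpha\mathfrak d$ prime to $3$ is the product of the bad places and one more prime $\qq\nmid6\ell D$.

For $v\nmid3$ put $\Lambda_v=\OO_{M_v}$ and $\U_v=T_v^0$. If $v\ne\qq$, Lemma \ref{tame} shows that $\U_v$ fixes a unique line $\CC\phi_v$ in $\SSS^{\Lambda_v}$. The root number is $1$, so (W4) and Lemma \ref{tame}(i) force $\qq$ to be split. Let
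\[
\N=\bigl(\CC1_{\OO_\qq}+\CC1_{\varpi\OO_\qq}\bigr)\otimes\bigotimes_{v\ne\qq}\CC\phi_v\subset\V .
\]
By \eqref{gal}, this plane is defined over $R$. Given a lattice in $\N$, let $\ord\PP$ and $\ord Z$ be the least valuations of the values of these forms on it. By \eqref{SD},
\begin{equation}\label{val}
\ord S_D=2\ord(3^nN_D)+2\ord\PP-\ord Z-\sum_v\ord C_v .
\end{equation}

\begin{Lem}\label{local}
Let $v\nmid\ell$ and $\U_v=T_v^0$.
\begin{enumerate}[(i)]
\item In Lemma \ref{tame}(ii), suppose $\tau\ne1$, and let $\zeta$ generate its image. Let $\phi\in\M_v$ be a primitive fixed vector in $\SSS^\Lambda$. Then $\ord z_v(\phi)$ is $0$ if $v$ is split, and $-\ord(1-\zeta)$ if $v$ is inert.
\item On the plane at $\qq$, the form $z_\qq$ is a unit times $l^2$, where $l(1_{\OO_\qq})=1$ and $l(1_{\varpi\OO_\qq})=\psi_\pp(\varpi)^{-1}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The operator $\Pi=\sum_{t\in T(k_v)}r(t)$ is symmetric of rank one, so $\Pi=bB(\cdot,\phi)\phi$ with $bB(\phi,\phi)=\#T(k_v)$. The matrix coefficient of $\phi$ is supported on $T_v^0$, whose volume is $\#T(k_v)$ times a power of $q$. Thus $\ord z_v(\phi)=-\ord b$. If $v$ is split, $b$ is a unit by (W3). If $v$ is inert, then $\Pi=\sum_{t\neq1}(1-\tau(t)^{-1})r(t)$, and Lemma \ref{tame}(iii) gives $\ord b=\ord(1-\zeta)$.

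(ii) By (W3), $z_\qq$ is a multiple of $l^2$. Conjugation exchanges the two self-dual $\OO_M$-lattices containing $\Lambda_\qq$, hence the lines of the two basis vectors. By the unramified computation, $z_\qq$ and $B$ take the same value on this pair. Each line is the image of an integral idempotent, and these idempotents are adjoint for the perfect form $B$. So the value is a unit.
\end{proof}

\subsection{The primes $\ell\ne3$}

Let $\M$ be the union of the $H_\Lambda\otimes\oo$ over the integral lattices which agree with $\OO_M$ at $\ell$. It is a product $\M_\ell\otimes\bigotimes_{v\nmid\ell}\M_v$, and it is defined over $\ZZ_{(\ell)}$. We use the lattice $\N\cap\M$. It has a basis defined over $R$, so $\ord\PP\in\ZZ$.

We will show in Proposition \ref{norm} that a primitive vector $\phi\in\M_\ell$ on the line $\bigotimes_{v\mid\ell}\CC\phi_v$ has $\ord B(\phi,\phi)=\sum f(j_v/3-1)$, summed over the bad $v\mid\ell$. At these places $\vol(\U_v)=(q\pm1)/q$. So they contribute $\sum fj_v/3$ to $\ord Z$, and this cancels \eqref{tam}. Let $k$ be the number of places with $c_v=4$. By Lemma \ref{local} and Proposition \ref{three}(ii), formula \eqref{val} becomes
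\begin{equation}\label{notthree}
\ord S_D=2\bigl(\ord N_D+\ord\PP-k\ord2\bigr)\in2\ZZ .
\end{equation}

\subsection{Integrality}

\begin{Prop}\label{int}
For $\ell\ne3$ we have $\ord S_D\ge0$.
\end{Prop}

\begin{proof}
Let $\vartheta\in\N\cap\M$. Take a prime $\pp$ of $M$ of degree one and large norm, above $v$. Replace the component $1_{\OO_v}$ of $\vartheta$ by $1_{1+\varpi\OO_v}$, and $\U_v$ by $1+\varpi\OO_v$. The new vector lies in $\M$, the group $\Gamma=T(F)\cap\U$ is now torsion free, and $\PP(\vartheta)$ is multiplied by $1-\psi_\pp(\varpi)^{-1}$. If $M=F\times F$, we do this at one prime of each factor, so that $\vartheta$ is also smoothed.

By Chebotarev's theorem, the elements $\psi_\pp(\varpi)-1$ generate at $\ell$ the annihilator $\mathfrak t$ of the torsion of $E_D$ over the relevant factor of $M$. If $M=F\times F$, then $\mathfrak t\bar{\mathfrak t}=(N_D)$. If $M$ is a field, then $\mathfrak t=\bar{\mathfrak t}$, and $\mathfrak t=(N_D)$ at $\ell$ by descent. So we can arrange that $\PP(\vartheta)$ has been multiplied by $N_D$ times a unit. It remains to show that the new value lies in $2^k\oo$.

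In \eqref{sum} take $\U'=\U$, and take representatives $t$ which are trivial at $\ell$. Then $r(t)\vartheta\in\M$. The constructions of Section \ref{rat} work over $\oo$, so $\PP(\vartheta)\in\oo$. This settles $\ell\ge5$.

For $\ell=2$ we use cocycles in the manner of Spie{\ss} \cite{Sp}. Let $\Sigma$ be the set of the $k$ places with $c_v=4$. For $v\in\Sigma$, the map $t\mapsto(1-r(t))(\psi_\pp1_{\OO_v})$ is a cocycle of $T_v$ with values in $\M_v$. It vanishes on $T_v^0$ and sends $\varpi$ to $\phi_v$. Since $\psi_\pp\equiv1\bmod2$, it differs from the coboundary of $1_{\OO_v}$ by twice a cocycle.

Let $\Gamma_\Sigma$ be the group of elements of $T(F)$ lying in $\U_v$ for all $v\notin\Sigma$. It is free abelian, and $\Gamma_\Sigma/\Gamma$ has finite index in $\prod_\Sigma T_v/T_v^0=\ZZ^k$. The cup product of our cocycles, tensored with the other components of $\vartheta$, is a class of degree $k$ for $\Gamma_\Sigma$ which is divisible by $2^k$. The group $\Gamma_\Sigma$ acts on the tower of the $A_\Lambda$, and on the tower of the $Y_i$, as $\Lambda$ varies at $\Sigma$. Passing to the direct limit, Section \ref{rat} therefore sends this class to a class of top degree with coefficients in $\oo$.

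Our class is inflated from $\ZZ^k$, where it corresponds to $\vartheta$ in the coinvariants. In top degree, restriction to $\Gamma_\Sigma/\Gamma$ is summation over cosets. Hence the value on a fundamental class of $\Gamma_\Sigma$ is $\pm\sum I(r(t)\vartheta)$, with $t$ running over $\ZZ^k/(\Gamma_\Sigma/\Gamma)$, and this lies in $2^k\oo$. The sum in \eqref{sum} is a sum of such expressions for translates of $\vartheta$ outside $\Sigma$.
\end{proof}

\subsection{The prime $\ell=3$}

Let $\iota$ be an element of the inertia group, of pro-order prime to $3$, which generates the tame quotient. Then $\iota\delta=-\delta$, and $\ii=\iota(3^{1/4})/3^{1/4}$ is a primitive fourth root of unity. For $y\in\overline\QQ^\times$ and $m\in\ZZ$,
\begin{equation}\label{inertia}
\iota y/y\equiv\ii^m\bmod\mm\quad\Longrightarrow\quad\ord y\in m/4+\ZZ[1/3].
\end{equation}

Consider a finite-dimensional space $V$ over $\oo/\mm$ with an operator $\omega$ such that $\omega^3=1$, and a semisimple operator $J$ such that $J\omega J^{-1}=\omega^{-1}$. Call $V$ \emph{thin} if all Jordan blocks of $\omega$ have size $3$ except for one, of size $b\in\{1,2\}$. Then $\hat H^0(V)=V^\omega/(1+\omega+\omega^2)V$ is a line. We define $\epsilon(V)$ to be $\ii^{b-1}$ times the eigenvalue of $J$ on it.

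As $J$ anticommutes with $\omega-\omega^{-1}$, the blocks can be chosen $J$-stable, with eigenvalues alternating in sign. The tensor product of two blocks of size $2$ is the sum of a block of size $3$ and a line. The eigenvalue on this line is minus the product of the eigenvalues on the two $\omega$-fixed lines. It follows that tensor products and duals of thin spaces are thin, and
\begin{equation}\label{mult}
\epsilon(V\otimes V')=\epsilon(V)\epsilon(V'),\qquad\epsilon(V^\vee)=\epsilon(V)^{-1}.
\end{equation}

Choose a diagonal lattice $\langle a_1,\dots,a_n\rangle$ in $U$, with integers $a_i$ not divisible by $9$, which lies in $\OO_F$ away from $3$. Let $L_0$ be its completion at $3$. Consider an integral $\OO$-lattice $\Lambda$, stable under conjugation, which equals $L_0+\delta L_0^\vee$ at $3$. Then $\SSS^\Lambda$ has a unique self-dual $\oo$-lattice stable under the $\rho(w)$. The element $\iota$ carries it to a homothetic lattice with the same rational vectors, and so preserves it. Let $V_\Lambda$ be its reduction, with $J=\iota$ and the geometric action of $\omega$.

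\begin{Lem}\label{eps}
If $\Lambda$ equals $\OO_M$ away from $3$, then $V_\Lambda$ is thin and $\epsilon(V_\Lambda)=(-1)^{\mu(L_0)}$.
\end{Lem}

\begin{proof}
The space $V_\Lambda$ has dimension prime to $3$, and it is a direct summand of the space attached to the diagonal lattice. By \eqref{mult} it is enough to treat the rank one lattice $\langle a\rangle$.

Let $a=3m+b>0$ with $b\in\{1,2\}$. By Lemma \ref{one} below, the self-dual lattice is $3^{-3/4}H^0(\mathcal E,\OO(a\cdot0))$, where $\mathcal E$ is the smooth model of $E$ over $\oo$. Its special fibre is $y^2=x^3-x$, with $\omega$ acting by $x\mapsto x\pm1$. A basis of sections is given by the $y^jx^i$ with $i\le2$ and $3j+2i\le a$. So the space is thin, with a block of size $b$, and $\hat H^0$ is spanned by $y^m$. This section vanishes to order $b$ at $0$. The N\'eron differential of $\mathcal E$ is $3^{3/4}\eta$, so $\iota$ acts on the cotangent space by $\ii^3$. The eigenvalue is therefore $\ii^{3b-3}$, and $\epsilon=1$.

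For negative $a$ prime to $3$, Serre duality (Lemma \ref{one}) and \eqref{mult} give $\epsilon=1$. The same arguments show that $[-1]$ acts on $\hat H^0$ by $\left(\frac{-a}3\right)$ for either sign of $a$, since $[-1]^*\eta=-\eta$.

Finally, multiplication by $\delta$ identifies the Hermitian spaces $\langle3a\rangle$ and $\langle a\rangle$, and changes $\iota$ into $\iota\circ[-1]$. So $\epsilon=\left(\frac{-a}3\right)$ for $\langle3a\rangle$, as required.
\end{proof}

\begin{Prop}\label{atthree}
For $\ell=3$ we have $\ord S_D\in2\ZZ[1/3]$.
\end{Prop}

\begin{proof}
Write $V_\Lambda=\bigotimes V_v$, where $v$ runs over $\qq$ and the bad places. The operator $\omega$ acts by $\bigotimes r_v(\omega)$. By \eqref{gal} we have $\iota=\bigotimes J_v$, where $J_v$ inverts $T(k_v)$.

If $v$ is split, then $V_v$ is the permutation module on $k_v$, which is thin with $b=1$. The operator $J_v$ exchanges the lines of $1_{\OO_v}$ and $1_{\varpi\OO_v}$. These vectors have the same nonzero class in $\hat H^0$, so $J_v$ sends each to $\epsilon(V_v)$ times the other. For bad $v$, the reduction of $\phi_v$ is their difference, and has eigenvalue $-\epsilon(V_v)$. For $v=\qq$, the form $l$ is $\equiv1$ on both, so $l\circ J_v\equiv\epsilon(V_v)\,l$.

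If $v$ is inert, Lemma \ref{tame} shows that $V_v$ is the group ring of the cyclic group $T(k_v)$ modulo its norm element. It is thin with $b=2$. Let $g$, of order $3^m$, generate the Sylow $3$-subgroup, and put $X=g-g^{-1}$. The component on which the prime-to-$3$ part acts trivially is $(\oo/\mm)[X]/X^{3^m-1}$. In it, $\phi_v$ reduces to a multiple of $X^{3^m-2}$, and $\hat H^0$ is spanned by $X^{2\cdot3^{m-1}-1}$. Both exponents are odd and $J_vX=-XJ_v$. So the reduction of $\phi_v$ has eigenvalue $\ii^{-1}\epsilon(V_v)$.

Let $\N_0$ be the plane obtained from $\N$ by putting $\phi_{L_0}$ at $3$, with the lattice induced by the self-dual one. The plane and the kernel of $l$ are defined over $\QQ$. Normalize $l$ to be primitive on this lattice, and choose $y$ so that $yl$ is rational. Let $n_+$ and $n_-$ be the numbers of split and inert bad places. By \eqref{mult} and Lemma \ref{eps},
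\[
\iota y/y\equiv(-1)^{\mu(L_0)+n_+}\,\ii^{-n_-}\bmod\mm .
\]

Put $L=\bigoplus_{v\mid3}L_v$. The sum of the distinct translates of $\phi_{L_0}$ by $L+\delta L^\vee$ is a vector $\phi_L$. This operation is defined over $R$, and it multiplies $B$ by $[L:L\cap L_0][L_0:L\cap L_0]$. Following it by the operators of Proposition \ref{three}, we get an isomorphism $\N_0\to\N$ over $R$, by which we transport the lattice. Then $\PP\in R^\times yl$. Modulo $2\ZZ[1/3]$, formula \eqref{inertia} gives
\[
2\ord\PP\equiv\mu(L_0)+n_+-n_-/2 .
\]
By \eqref{mu}, Lemma \ref{local} and Proposition \ref{three}(i),
\[
\ord Z+\sum_{v\mid3}\ord C_v\equiv-n_-/2+\bigl(\mu(L)-\mu(L_0)\bigr)+\mu(L).
\]
Finally $\sum_{v\nmid3}\ord C_v=n_+$ by \eqref{tam}. Substituting in \eqref{val} finishes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{formula}}

We may assume $S_D\ne0$. With $\alpha$ as above we have $Z\neq0$, so \eqref{SD} gives $\PP\neq0$ and $S_D>0$. Take a rational $\vartheta$ with $\PP(\vartheta)\ne0$. Let $\sigma\in\Aut(\CC/K)$ act on $W_f$ by $u$.

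The local integrals defining $Z$ are finite sums or geometric series with ratios in $K$, so they commute with $\sigma$. Also $r_1(\bar u/u)=\chi_D(u)\,r_D(\bar u/u)$. Lemma \ref{recip} below therefore shows that $\sigma Z(\vartheta)/Z(\vartheta)$ is a fourth root of unity times
\[
\chi_D(u)=\chi_{\Nm D}(u)=\sigma|\Nm D|^{1/3}/|\Nm D|^{1/3}.
\]
Since $\prod C_v\in|\Nm D|^{-1/3}\QQ$, we get $S_D^4\in K\cap\RR=\QQ$.

By \eqref{notthree} and Proposition \ref{atthree}, every prime occurs in $S_D^4$ with exponent divisible by $8$. So $S_D$ is a rational square, and it lies in $\ZZ[1/3]$ by Proposition \ref{int}. The last assertion of Theorem \ref{formula} now follows from \eqref{SD}.\qed

\section{Norms of algebraic theta functions}\label{norms}

\subsection{Rank one}

\begin{Lem}\label{one}
Let $a$ be a positive integer, and consider the lattice $\OO$ in $\langle a\rangle$ and in $\langle-a\rangle$.
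\begin{enumerate}[(i)]
\item Serre duality, using $\eta$, is a rational, Heisenberg invariant, perfect pairing between the two modules $H_\OO$. The dual of the first inner product is $a/81$ times the second.
\item Let $\ell\nmid a$, and let $\mathcal E$ be the smooth model of $E$ over $\oo$. Then $3^{-3/4}H^0(\mathcal E,\OO(a\cdot0))$ is self-dual for $B$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The orthonormal coordinate is $\sqrt a\,z$, and $\eta=\Omega\,dz$. So, up to a constant of modulus one, the pairing of $x$ with $y\,d\bar z^-$ is $\sqrt{3a}\,\Omega/2\pi=\sqrt a/(9\Omega_0)$ times the mean of $xy$.

(ii) Consider an elliptic curve with differential $dz$, discriminant $\Delta$ and period lattice of area $\mathcal A$. Let $\theta=z+\cdots$ be the normalized section of $\OO(0)$. By Jacobi's derivative formula, its mean square is $2\pi(2\mathcal A)^{-1/2}|\Delta|^{-1/4}$. For $(E,\eta)$ this is $\Omega_0$.

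Apply this to a quotient of $E$ by a cyclic group of order $a$, with the differential induced by $\eta$ and discriminant $\Delta'$. Pull $\theta$ back to $E$, and further by $[2]$ if $a$ is even. We get $\theta\in\V$ with $B(\theta,c\theta)=\sqrt a\,|\Delta/\Delta'|^{1/4}$. The isogenies are \'etale at every place above $\ell$. So this number is a unit, and $3^{3/4}\theta$ and $3^{3/4}c\theta$ are primitive sections. Their lines are the images of adjoint integral idempotents. Since $B$ is a multiple of a perfect form on any Heisenberg stable lattice, (ii) follows.
\end{proof}

The proof also shows that $B$ takes algebraic values on algebraic vectors, in rank one and hence in general.

\subsection{A reciprocity law}

\begin{Lem}\label{recip}
Let $W=U\otimes K$, and let $\sigma\in\Aut(\CC/K)$ act on $W_f$ by $u$. There is a fourth root of unity $\zeta_U(\sigma)$ such that
\[
\sigma B(x,y)=\zeta_U(\sigma)\,B(r_1(\bar u/u)\sigma x,\sigma y).
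\]
\end{Lem}

\begin{proof}
Regard both sides as forms in $\sigma x$ and $\sigma y$. For each of them the adjoint of $\rho(w)$ is $\rho(-(u/\bar u)\bar w)$. By Schur's lemma the identity holds with some scalar $\zeta_U(\sigma)$, which is multiplicative in $U$.

For $U=\langle\pm1\rangle$, the rational generator of $H_\OO$ has squared norm $1$ or $81$. It is fixed by $r_1(\bar u/u)$, by Lemmas \ref{tame}(i) and \ref{fix}, since $\chi_2$ is trivial on $1+3\ZZ_3[\omega]$. So $\zeta_U(\sigma)=1$ in these cases. In general, four copies of $U$ form a sum of spaces $\langle\pm1\rangle$, by the four square theorem.
\end{proof}

\subsection{The norm at the bad places}

\begin{Prop}\label{norm}
Let $\ell\ne3$. A primitive vector $\phi\in\M_\ell$ on the line $\bigotimes_{v\mid\ell}\CC\phi_v$ satisfies $\ord B(\phi,\phi)=\sum f(j_v/3-1)$, summed over the bad $v\mid\ell$.
\end{Prop}

\begin{proof}
We work with any Hermitian $\OO_{(\ell)}$-lattice $\Lambda$ such that $\ell\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$. Such a lattice is diagonalizable, as $\ell$ is unramified in $K$. Define $\M$ as before, using the $H_{\Lambda'}$ with $\Lambda'_{(\ell)}=\Lambda$. Let $\M^*$ be the lattice of vectors in the same space whose inner products with these $H_{\Lambda'}$ lie in $\oo$.

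Let $P$ be an orthogonal projector of rank one on the factor at $\ell$, preserving $\M$ and $\M^*$. Write $P\M=yP\M^*$ and put $\nn(P)=\ord y$. This number is additive in orthogonal sums, and it vanishes for self-dual $\Lambda$ by Lemma \ref{one}. We have to compute it for the projector $P$ onto $\phi$.

\emph{Step 1: the finite unitary group.} Let $\Lambda^\vee/\Lambda$ have rank $N$ over $\OO/\ell$, and let $G$ be its unitary group. Put $\varepsilon=1$ if $\ell$ splits in $K$, and $\varepsilon=-1$ otherwise. The action of $G$ on the finite Heisenberg group is implemented by G\'erardin's Weil representation $\varrho$, which has character $\varepsilon^N(\varepsilon\ell)^{\dim\ker(g-1)}$ \cite{G}. (For $\ell=2$ the action is unique up to inner automorphisms, because the scalar $\omega$ kills $H^1(G,\Lambda^\vee/\Lambda)$.)

Each $g\in G$ lifts to an isometry of $\Lambda$, by weak approximation. The lift preserves $\M$ and acts as a tensor product, so $\varrho(g)\M$ is homothetic to $\M$. As $\varrho(g)$ has finite order, it preserves $\M$. The same holds for $\rho(w)$ with $w\in\Lambda^\vee\otimes\ZZ_\ell$, which lifts a translation. This is true at every place above $\ell$ and the operators are unitary, so they also preserve $\M^*$.

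\emph{Step 2: reduction to rank one.} Let $Q$ be the symmetric algebra of $(\Lambda^\vee/\Lambda)\otimes_\OO\oo/\mm$ modulo the $\ell$th powers of linear elements. Twist it by $\det$ if $\varepsilon=-1$. The eigenvalues $\lambda$ of a semisimple $g$ are permuted by $\lambda\mapsto\lambda^{\varepsilon\ell}$. So the Brauer character of $Q$, which before twisting is $\prod(1+\lambda+\dots+\lambda^{\ell-1})$, equals that of $\varrho$ (compare \cite{Z}). The homogeneous components of $Q$ are the truncated symmetric powers. They are simple $\mathrm{SL}_N$-modules with restricted highest weights, so they remain absolutely irreducible for $G$ \cite{St}.

By Lemma \ref{tame}, $\varrho$ restricts to $r_1$ on $T(k_v)$. Thus $P$ is the idempotent of $\prod T(k_v)$ for the character $\tilde\chi_D^{-1}$. By the formula for the tame symbol, $\tilde\chi_D=\tilde\chi_\ell^{\,j_v}\circ\det$ on $T(k_v)$, with the determinant taken over $\OO/\ell$.

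For $N=1$, let $P_j$ be the idempotent for $\tilde\chi_\ell^{-j}$, and let $d_j$ be the degree in which this character occurs in $Q$. In general, the image of $P$ in $Q$ is spanned by the product over $v$ of the monomials $(x_1\cdots x_f)^{d_{j_v}}$ in an eigenbasis for $T(k_v)$. Diagonalize $\Lambda$, and let $P'$ be the tensor product of $f$ copies of $P_{j_v}$ for each bad $v\mid\ell$. Then $P$ and $P'$ come from $\oo[G]$ and have rank one on $Q$, with images in the same degree.

By irreducibility there are $X,Y\in\oo[G]$ such that $\Tr(PXP'Y)$ is a unit. So $PXP'$ gives isomorphisms $P'\M\to P\M$ and $P'\M^*\to P\M^*$. Hence $\nn(P)=\nn(P')$.

\emph{Step 3: rank one.} For rational $\ell$-units $a$ and $a'$, the lattices $\langle\ell a,a'\rangle$ and $\langle\ell a',a\rangle$ are isometric over $K$ and at $\ell$, hence over $\OO_{(\ell)}$. So $\nn_j=\nn(P_j)$ is the same for all the lattices $\langle\ell a\rangle$. Serre duality pairs inverse characters, and Lemma \ref{one}(i) gives $\nn_1+\nn_2=-1$. It remains to show that $\nn_1=-2/3$. For $\ell=2$ this is Remark \ref{two}, so let $\ell\ge5$.

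By Schur orthogonality, $\sum_{w\in\Lambda^\vee/\Lambda}\Tr(P_1\rho(w)P_2\rho(-w))=\ell$. Hence some term has valuation at most $1$. The maps $P_1\rho(w)P_2$ and $P_2\rho(-w)P_1$ preserve both $\M$ and $\M^*$, so $|\nn_1-\nn_2|\le1$. Thus $-1\le\nn_1\le0$.

Let $x_1$ and $x_0$ be primitive rational eigenvectors for $\tilde\chi_\ell^{-1}$ and for the quadratic character. The latter character is its own inverse, so duality gives $\ord B(x_0,x_0)=-1/2$. By Lemma \ref{recip}, inertia at $\ell$ acts on $B(x_1,x_1)/B(x_0,x_0)$ as it does on $\ell^{1/3-1/2}$. So $\nn_1\in-2/3+\ZZ$, and therefore $\nn_1=-2/3$.
\end{proof}

\section{Appendix: the places above $3$}

We prove Proposition \ref{three}. Let $v\mid3$ and $e=v(3)$, and put $v(y\delta)=v(y)+e/2$ for $y\in F_v$. The group $T_v^+$ consists of the elements $t=(1+y\delta)/(1-y\delta)$ with $v(y\delta)>0$, and $dt_v=dy$ on it. We write $\mathrm{sq}(x)=1$ if $x$ is a square in $F_v$, and $\mathrm{sq}(x)=0$ otherwise.

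The curve $E_2$ has conductor $36$. Its Hecke character over $K$ restricts to the quadratic character on the units at $\delta$.

\begin{Lem}\label{fix}
If $T_v^+$ preserves $\Lambda=L+\delta L^\vee$, then $r_2(T_v^+)$ fixes $\phi_L$.
\end{Lem}

\begin{proof}
The eigenvalue of $t\ne1$ has $3$-power order. By (W2) it equals $\pm\psi_v(1-\bar t)^{-1}$ times the Gauss integral $\int_{(t-1)^{-1}\Lambda}\ee(-\frac12[tx,x])\,dx$, whose square is real. By tameness, $\psi_v(1-\bar t)^2=\psi_v(-12y^2)$ is real too. So the eigenvalue is $1$.
\end{proof}

\subsection{Tamagawa numbers}

Everything depends only on $D'=D/2$ modulo local cubes. So we may assume that one of the following holds:
\begin{enumerate}[(a)]
\item $v(D')=j\in\{1,2\}$. We put $m=0$ and $\gamma=j$.
\item $D'=1+\beta$, where $m=v(\beta)$ is prime to $3$ and $0<m<3e/2$. We put $\gamma=m\beta$.
\item $D'=1+\beta$ with $v(\beta)\ge3e/2$. Then $\chi_{D'}$ is unramified.
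\end{enumerate}
Apply Tate's algorithm to $Y^2=X^3-27D'^2$ in case (a), and to $Y^2=X^3+9X^2+27X-27(2\beta+\beta^2)$ otherwise. In (a) and (b) the type is II, IV, IV$^*$ or II$^*$. We find
\begin{equation}\label{tamthree}
\text{(a) } C_v=3^{\mathrm{sq}(-3)}q^{\lfloor(3e+2j)/6\rfloor-j/3},\quad
\text{(b) } C_v=3^{\mathrm{sq}(3\beta)}q^{\lfloor(3e+m)/6\rfloor},\quad
\text{(c) } C_v=c_vq^{\lfloor3e/4\rfloor}.
\end{equation}
In case (c) the reduction is good if $4\mid e$. If $e$ is odd, the type is III or III$^*$ and $c_v=2$. If $e\equiv2\bmod4$, the type is I$_0^*$, with $c_v=2$ for inert $v$ and $c_v\in\{1,4\}$ for split $v$. When $c_v=4$, all the $2$-torsion is rational over $F_v$, so $\psi_\pp\equiv1\bmod2$.

\subsection{The wild cases (a) and (b)}

We first claim that
\begin{equation}\label{hilb}
\chi_{D'}(1+3z\delta/\gamma)=\omega^{2\Tr_{k_v/\FF_3}z}\qquad(z\in\OO_v).
\end{equation}
Put $(x,b)=\rec(b)(x^{1/3})/x^{1/3}$, so that $\chi_{D'}(x)=(x,D')$. If $(1+\delta\xi)^3=1+\delta^3z$, then $\xi^3-\xi\equiv z$. Also $\omega\equiv1-\delta\bmod3$. Multiplying over the places of $M$ above $v$, we get $(1+\delta^3z,b)=\omega^{-2v(b)\Tr z}$ for $b\in F_v^\times$. This proves \eqref{hilb} in case (a).

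In case (b) we also use the identity $(1-x,1-y)=(1-xy,y)^{-1}$, valid for $x,y$ in the maximal ideal with $\delta^3\mid xy$. It follows from the Steinberg relation for $\frac{1-x}{1-xy}+\frac{x(1-y)}{1-xy}=1$. Taking $x=-3z\delta/\gamma$ and $y=-\beta$ gives \eqref{hilb}.

We now use a lattice model, as in \cite{MS,Y2}. Put $\nu=3e/2-m$. Let $a$ be the integer nearest to $(\nu+1)/2$, rounding down in a tie, and put $a'=\nu+1-a$. Then $0<a'\le\nu<3a'$ and $1\le a\le2a'$. Let $\U_v$ be the subgroup where $v(y\delta)\ge a'$. On it the group law is addition of $y$, up to terms with $v(y\delta)>\nu$. So, by \eqref{hilb}, there is a non-empty open set of $\alpha$ for which
\[
\chi_{D'}(1+y\delta)=\ee(-2\Tr\alpha y)\qquad\text{whenever } v(y\delta)\ge a'.
\]
For these $\alpha$, formula \eqref{hilb} says that
\begin{equation}\label{res}
\Tr_{F_v/\QQ_3}(3\alpha z/\gamma)\equiv\tfrac13\Tr_{k_v/\FF_3}z\bmod\ZZ_3\qquad(z\in\OO_v).
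\end{equation}

Take $L=L_v=\varpi^a\OO_v$ and $\phi_v=\rho(1)\phi_L$. By \eqref{res}, $L^\vee=\varpi^{a'-e/2}\OO_v$. We have $|a-a'|\le1$ for even $e$ and $|a-a'|=1/2$ for odd $e$, so $T_v^+$ preserves $\Lambda=L+\delta L^\vee$. For $t\in\U_v$ we have $t-1\in\Lambda$, and Lemma \ref{fix} gives
\[
r(t)\phi_v=\tilde\chi_{D'}(t)\,\ee(\tfrac12[t,1])\,\phi_v=\phi_v .
\]
Conversely, suppose $\langle r(t)\phi_v,\phi_v\rangle\ne0$. Then $t-1\in\Lambda+t\Lambda$. As $\Lambda$ is topologically nilpotent, this forces $t\in T_v^+$, and then $t\in\U_v$. Hence $z_v(\phi_v)=q^{a'-e/2}B(\phi_L,\phi_L)$, which gives (ii).

For (i), put $g=\lfloor(e-m+1)/2\rfloor$ and let $L'$ be the lattice with dual $\varpi^g\OO_v$. If $e-m$ is odd, then $L'$ is self-dual. If $e-m$ is even, then by \eqref{res} the form on $L'^\vee/L'=k_v$ is $\frac13\Tr(bxy)$ with $b=\gamma\varpi^{2g}/3$. The determinant of $-\Tr(bxy)$ is $(-1)^f(-1)^{f-1}\Nm b=-\Nm b$. In both cases $\mu(L')=\mathrm{sq}(3\gamma)$. By \eqref{mu}, assertion (i) becomes
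\[
\ord C_v\equiv fg+\mathrm{sq}(3\gamma)\bmod2\ZZ[1/3].
\]
We check this from \eqref{tamthree}, using $-j/3\equiv j$ and the fact that $-1$ is a square exactly when $f$ is even. If $e-m$ is odd, all the terms $\mathrm{sq}$ vanish.
\begin{itemize}
\item Case (a), $e$ odd. Here $\lfloor(3e+2j)/6\rfloor+j=g+2j-2$.
\item Case (a), $e$ even. Here $\lfloor(3e+2j)/6\rfloor=g$ and $\mathrm{sq}(3j)-\mathrm{sq}(-3)\equiv fj$.
\item Case (b), $e-m$ odd. Here $\lfloor(3e+m)/6\rfloor-g=\lfloor(4m-3)/6\rfloor$ is even.
\item Case (b), $e-m$ even. Here $\lfloor(3e+m)/6\rfloor-g=\lfloor2m/3\rfloor$ is odd exactly when $m\equiv2\bmod3$. So $\mathrm{sq}(3m\beta)-\mathrm{sq}(3\beta)\equiv f\lfloor2m/3\rfloor$.
\end{itemize}

\subsection{The tame case (c)}

We take $\U_v=T_v^0$.

\emph{Suppose $4\mid e$.} Choose $\alpha$ so that $\OO_{M_v}$ is self-dual. Put $L=\OO_v$ and $\phi_v=\phi_L$. Then $L^\vee=\varpi^{-e/2}\OO_v$, so $\mu(L)=fe/4$. The unramified computation gives $z_v(\phi_v)=q^{-e/2}B(\phi_L,\phi_L)$. This proves (i) and (ii).

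\emph{Suppose $e$ is odd.} Choose $\alpha$, $L$ and $\phi_v$ in the same way. Now $L^\vee=\varpi^{-(e-1)/2}\OO_v$ and $T_v=\pm T_v^+$. Diagonalize $L$ with entries $3^{k_i}u_i$, where $k_i\in\{0,1\}$. We claim that $r(-1)$ acts on $\phi_L$ by $\prod_i\left(\frac{-u_i}3\right)$. By multiplicativity it is enough to treat $F=\QQ$ and $\alpha=u\in\{1,2\}$. There the other local components of $r(-1)$ act trivially, and $[-1]$ acts on $H^0(E,\OO(u\cdot0))$ by $(-1)^u$, as claimed.

Multiplying $\alpha$ by a non-square unit changes the sign of the product, so we can make it $1$. By Lemma \ref{fix}, $\phi_v$ is then fixed by $T_v$. Hence $z_v(\phi_v)=B(\phi_L,\phi_L)/(2q^{(e-1)/2})$, which gives (ii).

The partial products over $k_i=0$ and $k_i=1$ now both equal $(-1)^{\mu(L)}$. They are the determinants of the negatives of the forms on $L/3L^\vee$ and $L^\vee/L$. These cyclic $\OO_v$-modules have lengths $(e\pm1)/2$. The one of even length is hyperbolic, so $\mu(L)=f\lfloor(e+1)/4\rfloor$. As $(e-1)/2+\lfloor(e+1)/4\rfloor=\lfloor3e/4\rfloor$, we get (i).

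\emph{Suppose $e\equiv2\bmod4$.} Choose $\alpha$ so that $\Lambda=\varpi\OO_{M_v}$ has dual $\OO_{M_v}$. Lemma \ref{tame}(ii) applies with $\tau$ quadratic. For the fixed line, (ii) and (iii) follow from Lemma \ref{local} and (W3).

Put $L=\varpi\OO_v$, so that $L^\vee=\varpi^{-e/2}\OO_v$ and $\mu(L)=f(e+2)/4$. Let $\phi_v$ be the average over $T(k_v)$ of
\[
\phi'=\sum_{x\in k_v}\Bigl(\frac xq\Bigr)\rho(x)\phi_L .
\]
The Weil representation of $\mathrm{SL}_2(k_v)$ on $\SSS^\Lambda$ has character $\bigl(\frac{\Tr g-2}q\bigr)$ when $\Tr g\ne2$, and its other character values are divisible by $\delta$ \cite{G}. So it extends $r$, and $\phi'$ spans the line fixed by its diagonal torus. Hence $B(\phi_v,\phi_v)/B(\phi',\phi')$ is the average of the character at $t\,\mathrm{diag}(x,x^{-1})$, over $t\in T(k_v)$ and $x\in k_v^\times$.

Modulo $\delta$, this character value is
\[
(1+t_{11}x+t_{22}x^{-1})^{(q-1)/2}=\prod_{i=0}^{f-1}\bigl(1+(t_{11}x)^{3^i}+(t_{22}x^{-1})^{3^i}\bigr).
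\]
The constant term is $1$, and all other exponents of $x$ have absolute value at most $(q-1)/2$. So the average is $\equiv1$. For $\ell=3$ it follows that $z_v(\phi_v)/B(\phi_L,\phi_L)$ has the valuation of $\vol(T_v^0)^{-1}$, namely $-f(e/2-1)$, which is even. Since $\lfloor3e/4\rfloor\equiv(e+2)/4\bmod2$, this gives (i).\qed

\end{document}
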